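\documentclass[aps,physrev,onecolumn,10pt,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm,mathtools,booktabs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Sequential Capacity of Quantum Processes with Growing Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
What does a larger internal memory add to the responses of a long quantum
process? Wang showed that processes with $K$ transitions have sequential
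response capacity of order $K\log((K+1)/\gamma)$ at probability gap $\gamma$,
when the visible dimension $d$ and the memory dimension $r$ are fixed. The
joint dependence on these parameters was left open. We determine it in two
regimes. At every fixed gap, capacity has order $(dr)^2K\log K$, uniformly in
$d$ and $r$, whenever $K\geq(dr)^{1+\eta}$ for a fixed $\eta>0$. The upper
bound holds at every duration. It comes from an exact classical simulation of
all adaptive testers that uses, on average, six Gaussian Kraus operators per
transition. The lower bound is attained by unitary processes with zero-or-one
responses. At polynomially small gaps the order changes to
$(dr)^4K\log((K+1)/\gamma)$. The duration and precision terms of the
fixed-memory law therefore carry different powers of the dimension. For qubit
processes with $r=K^2$ the upper bound falls from $K^{11/2}\log K$ to
$K^5\log K$, and a polynomial gap remains in that regime.
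\end{abstract}
\maketitle

\section{Introduction}

A process with visible dimension $d$ and memory dimension $r$ applies a channel
on $n=dr$ levels at each transition. Such a channel has about $n^4$ real
parameters, of which a unitary has about $n^2$. An experiment uses each
transition once. We ask how many of these parameters contribute to responses
that differ by a prescribed probability gap.

The measure is the sequential fat-shattering dimension~\cite{rst} of the
response class. Wang~\cite{wang} calls it the sequential response capacity
$C_\gamma(K;d,r)$, where $K$ counts transitions and $\gamma$ is the gap, and
proves
\begin{equation}
 \frac K8\log_2\frac{K+1}\gamma\leq C_\gamma(K;d,r)
 \leq5n^4K\log_2\frac{K+1}\gamma .
 \label{eq:wang}
\end{equation}
The upper bound covers each transition separately, as in the work of Raza et
al.~\cite{raza}. The two sides agree when $d$ and $r$ are constants and differ
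by a factor of order $n^4$ otherwise.

Appendices G and H of Ref.~\cite{wang} narrow this difference at fixed gap.
Unitary columns give a lower bound of order
$Kr\min\{\sqrt r/\log r,\,K/\log^2K\}$ for fixed $d$ and $\gamma\leq1/16$.
Quantum programs based on port-based teleportation give the upper bound
$O_\gamma(Kn^2\min\{n,\sqrt K\}\log(nK))$. These are the best bounds known to
us for polynomially growing memory. For long processes they leave the exponent
of $r$ between $3/2$ and $3$.

Our upper bound replaces the quantum program by a classical record that
supports one quantum trajectory~\cite{gisin}. The trajectory samples the
Scrooge, or Gaussian adjusted projected, ensemble~\cite{jrw,gltz}. Rejection
sampling is an established way to simulate quantum
correlations~\cite{degorre}. Castellano, Sekatski and
Brunner~\cite{castellano} obtain exact one-way simulations in which shared
randomness fixes the message length, at a cost governed by a covering
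dimension. Our record also has a length fixed by independent randomness, but
its cost is quadratic in $n$ although the set of channels has dimension of
order $n^4$.

Our lower bound builds on the signed phase queries and the streaming of
registers in Ref.~\cite{wang}. Its sign patterns descend from coin-weighing
designs~\cite{lindstrom,cantor}. It also uses the exact amplification of an
amplitude of modulus $1/2$~\cite{bhmt,bccks}.

\subsection{Main results}

For fixed $0<\gamma\leq1$ and $\eta>0$, we prove
\[
 C_\gamma(K;d,r)=\Theta_{\gamma,\eta}\bigl(d^2r^2K\log K\bigr)
 \qquad\text{whenever }K\geq(dr)^{1+\eta}.
\]
The constants do not depend on $d$, $r$ or $K$. In particular, the coefficient
of $K\log K$ in the fixed-memory law has order $d^2r^2$. The upper half of this
statement needs no relation between $K$ and $dr$. The lower half holds at gap
one and uses only unitary transitions.

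For small gaps, and $K\geq3\log_2(2r)$, we prove
\[
 C_\gamma(K;d,r)=\Theta_\eta\Bigl(d^4r^4K\log\frac{K+1}\gamma\Bigr)
 \qquad\text{whenever }\gamma\leq\tfrac1{16}(dr)^{-3/2}(drK)^{-\eta}.
\]
The full parameter count in Eq.~\eqref{eq:wang} is thus correct for the
precision term and too large by a factor of order $n^2$ for the duration term.

Section~\ref{sec:prediction} converts the first law into an optimal mistake
bound. Section~\ref{sec:regimes} compares growing-memory regimes and states
where the bounds do not meet. Appendices~\ref{app:lower} and~\ref{app:upper}
prove the fixed-gap bounds, and Appendix~\ref{app:small} treats small gaps.

\section{Processes, testers, and shattered trees}
\label{sec:model}

We use the model of Ref.~\cite{wang}, with integers $d\geq2$ and $r,K\geq1$.
A process consists of a state on $B_0M_0$ and channels
$\Phi_t:A_tM_{t-1}\to B_tM_t$ for $1\leq t\leq K$. The visible systems
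$A_t,B_t$ have dimension $d$, and each memory $M_t$ has dimension at most $r$.
The last memory is discarded. Denote this class by $\mathcal P_{d,r}(K)$.
Embedding each memory in $\C^r$ and extending the channels to the unused
levels, we may assume that all transitions act on $\C^n$, where $n=dr$.

A tester $E$ receives $B_0$, then supplies $A_t$ and receives $B_t$ for each
$t$ in turn. It may keep any finite private system and act on it adaptively,
without postselection. It ends with a binary measurement, whose acceptance
probability on the process $P$ is $f_P(E)$. After dilation, a tester is a pure
private state, a sequence of isometries and a final effect~\cite{cdp}.

\begin{definition}[Sequential response capacity]
Let each node $u\in\{0,1\}^{<L}$ of a binary tree carry a tester $E_u$ and a
threshold $s_u$. The tree is $\gamma$-shattered if every leaf $x\in\{0,1\}^L$
has a process $P_x\in\mathcal P_{d,r}(K)$ with
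\[
 (2x_j-1)\bigl[f_{P_x}(E_{x_{<j}})-s_{x_{<j}}\bigr]\geq\gamma/2
 \qquad(1\leq j\leq L).
\]
The capacity $C_\gamma(K;d,r)$ is the supremum of such depths $L$.
\end{definition}

Capacity is nonincreasing in $\gamma$. Suppose a family of processes has
independently chosen components, each with a shattered tree whose responses
depend on that component alone. Concatenating these trees adds their depths.

From Appendix A of Ref.~\cite{wang} we use Eq.~\eqref{eq:wang} and the two
memoryless bounds
\begin{equation}
 C_1(K;d,r)\geq\frac K4\log_2(K+1),\qquad
 C_\gamma(K;d,r)\geq(K+1)\lfloor\log_2(1+1/\gamma)\rfloor ,
 \label{eq:memoryless}
\end{equation}
which hold for all $d,r,K$ and $0<\gamma\leq1$. Throughout, $\|\cdot\|$ is the
Euclidean or operator norm and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

\section{The memory-uniform law and its two mechanisms}
\label{sec:law}

\begin{theorem}[Memory-uniform duration law]
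\label{thm:main}
Fix $0<\gamma\leq1$ and $\eta>0$. For all $d\geq2$, $r\geq1$ and
$K\geq(dr)^{1+\eta}$,
\begin{equation}
 C_\gamma(K;d,r)=\Theta_{\gamma,\eta}\bigl(d^2r^2K\log K\bigr).
\end{equation}
\end{theorem}

The law follows from two finite estimates. We have not optimized their
constants.

\begin{theorem}[Quadratic upper and lower bounds]
\label{thm:finite}
Let $n=dr$. For all $K\geq1$ and $0<\gamma\leq1$,
\begin{equation}
 C_\gamma(K;d,r)\leq\frac{48\,(Kn^2+n)}{\gamma^2}\ln\frac{4(K+1)}\gamma .
 \label{eq:upper}
\end{equation}
For $K\geq2^{22}\log_2(2r)$,
\begin{equation}
 C_1(K;d,r)\geq2^{-35}\,n^2K\log_2\Bigl(1+\frac K{n\log_2(2r)}\Bigr).
 \label{eq:lower}
\end{equation}
The witnesses for Eq.~\eqref{eq:lower} have unitary transitions and give
responses zero or one along their paths.
\end{theorem}
\begin{proof}
Appendix~\ref{app:lower} proves Eq.~\eqref{eq:lower}, and
Appendix~\ref{app:upper} proves Eq.~\eqref{eq:upper}.
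\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper order is Eq.~\eqref{eq:upper}. For the lower order, the hypothesis
gives $2r\leq n\leq K^{1/(1+\eta)}$, so
\[
 \frac K{n\log_2(2r)}\geq\frac{K^{\eta/(1+\eta)}}{\log_2K}.
\]
Above a threshold $K_0(\eta)$, Eq.~\eqref{eq:lower} applies and its logarithm
is at least $\eta\log_2K/(2+2\eta)$. Below that threshold both $n$ and $K$ are
bounded in terms of $\eta$, and $C_1\geq1$ suffices. Finally,
$C_\gamma\geq C_1$.
\end{proof}

\paragraph*{Gaussian records.}
Let $A_1,\ldots,A_k$ be Kraus operators of a transition, and let
$G=\sum_ig_iA_i$ with independent standard complex Gaussians $g_i$. This
matrix has $n^2$ entries whatever the Kraus rank, and $\E[GXG^*]$ is the output
of the transition on $X$. Multiplying such matrices along a run gives an
unbiased estimate of the response, but its variance can be exponential in $K$.
Normalizing the state after each step introduces a bias.

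Rejection sampling removes the bias. The difficulty is that the record must be
written before the tester is known, so the number of trials cannot depend on
the state. We use three matrices per trial and choose a linear combination of
them. With a suitable weight on the combinations, the acceptance probability
lies in $[1/2,1]$ for every state and almost every triple. A fair coin then
decides when the record may stop. Its expected length is six matrices per
transition. After slight depolarization, each matrix carries
$O(n^2\log((K+1)/\gamma))$ bits about the target.

\paragraph*{Phases in matrix entries.}
For the lower bound, a unitary stores a real matrix $\Theta$ of bounded norm
through the entries $e^{i\Theta_{ij}}-1$. Three calls apply any chosen phase
$e^{i\Theta_{ij}}$ to a tester qubit, exactly and with no residue in other
registers. A constant number of transitions therefore provides, on average, of
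order $n^2$ independent phases. The norm constraint limits a typical phase to
size $n^{-1/2}$. Signed sums over time resolve phases down to about $K^{-1/2}$,
and each halving of the scale between these two values yields a constant
number of bits per phase. This accounts for the logarithm in
Eq.~\eqref{eq:lower}.

\section{Small gaps and the fourth-power law}
\label{sec:small}

The factor $\gamma^{-2}$ in Eq.~\eqref{eq:upper} leaves room for the remaining
channel parameters to appear as the gap decreases. The next theorem shows that
they do.

\begin{theorem}[Memory-uniform precision law]
\label{thm:small}
Let $n=dr$ and $K\geq3\log_2(2r)$. For $0<\gamma\leq1/(16\sqrt n)$,
\begin{equation}
 C_\gamma(K;d,r)\geq2^{-26}\,n^4K\log_2\Bigl(1+\frac1{n^3\gamma^2}\Bigr).
 \label{eq:small}
\end{equation}
Consequently, for fixed $\eta>0$ and
$0<\gamma\leq\frac1{16}n^{-3/2}(nK)^{-\eta}$,
\begin{equation}
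 C_\gamma(K;d,r)=\Theta_\eta\Bigl(n^4K\log\frac{K+1}\gamma\Bigr).
 \label{eq:smalllaw}
\end{equation}
\end{theorem}
\begin{proof}
Appendix~\ref{app:small} proves Eq.~\eqref{eq:small}. For the consequence, put
$x=1/(n^{3/2}\gamma)\geq(nK)^\eta$. Since $K+1\leq nK$,
\[
 (K+1)/\gamma\leq(nK)^{5/2}x\leq x^{1+5/(2\eta)} .
\]
Equation~\eqref{eq:small} therefore matches the upper bound in
Eq.~\eqref{eq:wang}.
\end{proof}

\section{Prediction and the classical comparison}
\label{sec:prediction}

Consider the probability-feedback protocol of Ref.~\cite{wang}. One target $P$
is fixed in advance. In each of $N$ rounds a learner sees a tester $E$,
predicts $f_P(E)$, and then receives that number to within $\varepsilon/8$. A
mistake is a prediction with error above $\varepsilon$.

\begin{corollary}[Memory-uniform mistake bound]
Fix $0<\varepsilon<1/2$ and $\eta>0$. For $K\geq(dr)^{1+\eta}$, the minimax
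expected number of mistakes is
$\Theta_{\varepsilon,\eta}(\min\{N,\,d^2r^2K\log K\})$.
\end{corollary}
\begin{proof}
For the upper bound we use the standard optimal
algorithm~\cite{littlestone,rst}. Let $V$ be the set of targets consistent with
all feedback so far, and let
$V_y=\{P\in V:|f_P(E)-y|\leq\varepsilon/8\}$. Call $y$ heavy if $V_y$ is
nonempty and has the same capacity as $V$ at gap $\varepsilon/2$. Two heavy
values differ by less than $3\varepsilon/4$, since otherwise $E$ would join
their trees into a deeper one. Predict a heavy value if one exists, and any
value otherwise. If the feedback is heavy, the error is below
$7\varepsilon/8$. Each mistake thus lowers the capacity of $V$, and there are
at most $C_{\varepsilon/2}$ mistakes.

For the lower bound, follow Ref.~\cite{wang} and draw the target from a uniform
leaf of a tree of depth $C_1$. Each response along its path is a fresh fair
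bit, so the expected number of mistakes is at least $\min\{N,C_1\}/2$.
Theorem~\ref{thm:main} evaluates both bounds.
\end{proof}

Fully measured classical processes have capacity $O_\gamma(Kn\log n)$
\cite[Appendix E]{wang}. In the range of Theorem~\ref{thm:main}, the quantum
capacity exceeds this by a factor of order at least $n\log K/\log n$.

\section{Growing memory and the remaining regimes}
\label{sec:regimes}

Table~\ref{tab:regimes} lists the consequences for qubit processes. The order
is determined for $r=K^\alpha$ with $0<\alpha<1$, and it is determined up to
logarithms for $r=K$.

\begin{table}[h]
\caption{Lower and upper orders of $C_\gamma(K;2,r)$ as $K\to\infty$, at fixed
$0<\gamma\leq1/16$. The bounds in the last column hold for every fixed
$0<\gamma\leq1$.}
\label{tab:regimes}
\centering
\begin{tabular}{lll}
\toprule
Memory & Ref.~\cite{wang} & This work\\
\midrule
$r=K^\alpha$, $0<\alpha<1$ &
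 $K^{1+3\alpha/2}/\log K$ to $K^{1+2\alpha+\min\{\alpha,1/2\}}\log K$ &
 $\Theta(K^{1+2\alpha}\log K)$\\
$r=K$ & $K^{5/2}/\log K$ to $K^{7/2}\log K$ & $K^3/\log K$ to $K^3\log K$\\
$r=K^2$ & $K^4/\log^2K$ to $K^{11/2}\log K$ & $K^4/\log K$ to $K^5\log K$\\
\bottomrule
\end{tabular}
\end{table}

Two regimes are not settled. For $2^{22}\log_2(2r)\leq K\leq n$ and fixed gap,
Theorem~\ref{thm:finite} places the capacity between the orders
$nK^2/\log(2r)$ and $n^2K\log K$. For $K\geq n$ and general gap, our bounds and
Eq.~\eqref{eq:wang} place it, up to logarithms, between
\[
 K\min\{n^4,\;n^2+n/\gamma^2\}\qquad\text{and}\qquad
 K\min\{n^4,\;n^2/\gamma^2\}.
\]
These two expressions agree in order at fixed gap and for
$\gamma\leq n^{-3/2}$. In between they differ by a factor of at most $n$.

\section{Discussion}

At a fixed gap, a long process has the capacity of about $n^2$ real numbers per
transition, each resolved to an inverse power of $K$. Unitary transitions
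attain this order, so discarded environments change it by at most a constant
factor. Environments matter at small gaps, where channels near the completely
depolarizing one supply of order $n^4$ parameters per transition.

The main remaining question is whether $nK^2$ is the correct order, up to
logarithms, when the duration is much smaller than the dimension. Our record
spends at least $n^2$ on every transition and cannot decide this. The
intermediate gaps, the leading constants and the least memory that saturates
the causal class are also open. Our arguments concern information only, and
the simulation is not computationally efficient.

\section*{Data Availability}
This work is analytical and uses no data or numerical computation.

\appendix

\section{Perfect-margin trees with process memory}
\label{app:lower}

Let $D$ and $R=2^\ell$ be the largest powers of two not exceeding $d$ and $r$,
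and put
\begin{equation}
 M=DR/2,\qquad g=\ell+1,\qquad\text{so that}\qquad
 n/8<M\leq n/2,\quad g\leq\log_2(2r).
 \label{eq:sizes}
\end{equation}
If $M=1$, then $n\leq3$, and Eq.~\eqref{eq:lower} follows from the unitary
phase tree behind the first bound in Eq.~\eqref{eq:memoryless}. We assume
$M\geq2$ from now on.

\subsection{Sharing the loading time}

Moving a register into the memory takes $\ell$ transitions. We offset this cost
by offering $g$ independent operations while the register is inside.

\begin{lemma}[Passes]
\label{lem:pass}
Let $\Lambda_1,\ldots,\Lambda_g$ be channels on $\C^2\otimes\C^M$ that fix
every operator $|0\rangle\langle0|\otimes X$. There is a sequence of $3g$
transitions with memory dimension $R$, called a pass, with the following
property. If the memory enters in $|0\rangle$, a tester can apply any one
chosen $\Lambda_u$ to its own registers, or apply none, and the memory leaves
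in $|0\rangle$. If every $\Lambda_u$ is unitary, so is every transition.
\end{lemma}
\begin{proof}
Write a $D$-dimensional visible subspace as $\C^2\otimes\C^{D/2}$, write the
memory as $\ell$ qubits, and identify $\C^M$ with $\C^{D/2}\otimes\C^R$. The
first $\ell$ transitions swap the visible qubit factor with the successive
memory qubits. The next $g$ transitions apply $\Lambda_1,\ldots,\Lambda_g$ to
the visible system and memory. The next $\ell$ repeat the swaps, and the last
two are identities. On the unused visible levels, extend a unitary by the
identity, and extend any other channel by adding the projector onto those
levels as a Kraus operator.

The tester loads the $\C^R$ factor of its register with the first swaps. It
sends the $\C^{D/2}$ factor through each middle transition, together with its
control qubit at step $u$ and a fresh qubit in $|0\rangle$ at every other step.
Only $\Lambda_u$ has an effect, also in the presence of a reference. Sending
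$|0\rangle$ into the final swaps retrieves the register and restores the
memory. A tester that sends $|0\rangle$ throughout applies nothing.
\end{proof}

\subsection{An exact phase from one matrix entry}

\begin{lemma}[Entry phases]
\label{lem:entry}
For every real $N\times N$ matrix $\Theta$ with $\|\Theta\|\leq\ln2$ there is a
unitary $V$ on $\C^2\otimes\C^N$ with the following property. For each $(i,j)$,
a circuit independent of $\Theta$ applies $\diag(1,e^{i\Theta_{ij}})$ to a
qubit and restores its ancillas. It calls controlled $V$, controlled $V^*$ and
controlled $V$, once each and in that order.
\end{lemma}
\begin{proof}
Put $A_{ij}=e^{i\Theta_{ij}}-1$. The $p$th entrywise power of $\Theta$ is a
submatrix of $\Theta^{\otimes p}$ and has norm at most $\|\Theta\|^p$. The
exponential series gives $\|A\|\leq e^{\|\Theta\|}-1\leq1$. Hence
\[
 V=\begin{pmatrix}A&(I-AA^*)^{1/2}\\(I-A^*A)^{1/2}&-A^*\end{pmatrix}
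\]
is unitary, with $\langle0,i|V|0,j\rangle=A_{ij}$.

Fix a unit vector $\omega\in\C^2\otimes\C^N$ and known unitaries $T_j$ with
$T_j\omega=|0,j\rangle$. Add one qubit, let $H$ be its Hadamard gate, and set
\[
 S=(H\otimes I)\bigl(|0\rangle\langle0|\otimes I
   +|1\rangle\langle1|\otimes T_i^*VT_j\bigr)(H\otimes I),\qquad
 \Omega=|0\rangle\otimes\omega,\qquad F=I-2\Omega\Omega^* .
\]
The vector $\psi=S\Omega$ has overlap
$a=\langle\Omega,\psi\rangle=(1+A_{ij})/2=e^{i\Theta_{ij}}/2$. Thus
$F\psi=\psi-2a\Omega$ and $\langle\psi,F\psi\rangle=1-2|a|^2=1/2$. Since
$SFS^*=I-2\psi\psi^*$,
\[
 -SFS^*FS\,\Omega=-(F\psi-\psi)=2a\Omega=e^{i\Theta_{ij}}\Omega .
\]
Control this whole circuit on the given qubit. Each call to $V$ or $V^*$ then
has two controls. Their conjunction is computed into one ancilla before the
call and uncomputed afterward.
\end{proof}

\subsection{A phase tree inside the operator-norm ball}

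\begin{lemma}[Trees of bounded matrices]
\label{lem:tree}
Let $b=2^\beta$ and $m=2^\mu$, with integers $\beta\geq0$ and
$\mu\geq\beta+18$. There is a binary tree of depth
$\frac12b^2m(\mu-\beta-17)$ with the following data. Each node carries a
position $(i,j)$, a vector $s\in\{-1,0,1\}^m$ and an angle $\phi$. Each leaf
carries $m$ real $b\times b$ matrices $\Theta_t$ with $\|\Theta_t\|\leq\ln2$.
At every node on the path to that leaf,
\begin{equation}
 \sum_ts(t)(\Theta_t)_{ij}-\phi\equiv\pi x\pmod{2\pi},
 \label{eq:bit}
\end{equation}
where $x\in\{0,1\}$ is the branch taken.
\end{lemma}
\begin{proof}
Index time by $t\in\{0,1\}^\mu$ and put $k_0=\beta+17$. For a level
$k\in\{k_0,\ldots,\mu-1\}$, split $t=(p,q,z)$ into strings of $k$, $1$ and
$\mu-k-1$ bits. For $h\in\{0,1\}^k$ and $w\in\{0,1\}^{\mu-k-1}$, define
\[
 s_{khw}(t)=(-1)^{h\cdot p}\,\mathbf1[q=0,\ z=w],\qquad
 v_{khw}(t)=2^{-k}(-1)^{h\cdot p}\,\mathbf1[z=w].
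\]
Each level has $m/2$ pairs $(h,w)$. We claim that
\begin{equation}
 \langle s_{khw},v_{kh'w'}\rangle=\delta_{hh'}\delta_{ww'},\qquad
 \langle s_{khw},v_{k'h'w'}\rangle\in\{0,\pm2\}\quad(k'<k).
 \label{eq:triangular}
\end{equation}
The first identity is orthogonality of characters. For the second,
$v_{k'h'w'}$ is $2^{-k'}$ times a character on a subcube whose free
coordinates are the first $k'+1\leq k$ bits. On that subcube $s_{khw}$ is
either zero or a character up to sign. The inner product is therefore $0$ or
$\pm2^{k'+1}2^{-k'}$.

A leaf is an assignment of bits $x_{khwij}$, and their number is the stated
depth. Let $\Xi_{khw}$ be the $b\times b$ matrix with entries
$\sigma_{khwij}x_{khwij}$, for signs $\sigma_{khwij}=\pm1$ to be chosen, and put
\[
 \Theta_t=\pi\sum_{k,h,w}v_{khw}(t)\,\Xi_{khw}.
\]
The signs will not affect Eq.~\eqref{eq:bit}, so we are free to use them to
control the norm.

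Fix $k$, $w$ and the bits with these indices, and draw the corresponding signs
independently and uniformly. For $p\in\{0,1\}^k$, write
$Q_p=\sum_h(-1)^{h\cdot p}\Xi_{khw}$. For real unit vectors $y,y'$, the number
$y^{\mathsf T}Q_py'$ is a sum of independent signs whose squared coefficients
add to at most $2^k$. By Hoeffding's inequality, it exceeds
$\tau_k=[2^{k+1}(k+5b)]^{1/2}$ with probability at most $e^{-k-5b}$. The unit
sphere has a $1/4$-net of at most $9^b$ points, and $\|Q_p\|$ is at most twice
the maximum over pairs of net points~\cite[Sec.~4.4]{vershynin}. Since
$2^k81^be^{-k-5b}<1$, some choice of signs gives $\|Q_p\|\leq2\tau_k$ for all
$p$. Take the first such choice in a fixed order. It depends only on the bits
of level $k$.

Level $k$ then contributes a matrix of norm at most
$2\pi2^{-k}\tau_k=2\pi[2^{1-k}(k+5b)]^{1/2}$ to each $\Theta_t$. Successive
terms have ratio below $4/5$, and $k_0+5b\leq22b$. Therefore
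\[
 \|\Theta_t\|\leq10\pi\sqrt{44/2^{17}}<0.58<\ln2 .
\]

Order the nodes by decreasing level, and in any fixed way within a level. At
the node for $x_{khwij}$, use the position $(i,j)$, the vector $s_{khw}$ and
\[
 \phi=\pi\sum_{k'>k}\ \sum_{h',w'}
 \langle s_{khw},v_{k'h'w'}\rangle\,(\Xi_{k'h'w'})_{ij}.
\]
This angle depends only on completed levels, whose bits and signs are known at
the node. By Eq.~\eqref{eq:triangular}, lower levels contribute a multiple of
$2\pi$ to the sum in Eq.~\eqref{eq:bit}, and level $k$ contributes
$\pm\pi x_{khwij}$. This proves Eq.~\eqref{eq:bit}.
\end{proof}

\subsection{The complete process and its depth}

\begin{proof}[Proof of Eq.~\eqref{eq:lower}]
Put $N=M/2$, and let $m=2^\mu$ be the largest power of two not exceeding
$K/(9g)$. The hypothesis on $K$ gives $m\geq2^{18}$, and $m>K/(18g)$. Put
$b=2^\beta=\min\{N,2^{-18}m\}$.

For each $u\in\{1,\ldots,g\}$, take $N/b$ independent copies of the tree in
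Lemma~\ref{lem:tree}. A choice of leaves gives, for each $t$, a block-diagonal
$N\times N$ matrix $\Theta_{t,u}$ of norm at most $\ln2$. Let $V_{t,u}$ be its
unitary from Lemma~\ref{lem:entry}, which acts on $\C^M$.

The process starts in $|0\rangle$ and runs $m$ blocks of three passes each,
followed by identity transitions up to time $K$. In block $t$, the first and
third passes offer the controlled unitaries $V_{t,1},\ldots,V_{t,g}$. The
second pass offers their inverses. This schedule is fixed by the leaves and
does not depend on the tester.

Consider a node in a tree with index $u$, and regard its position $(i,j)$ as an
entry of the $N\times N$ matrix. The tester prepares a private qubit in
$|+\rangle$. If $s(t)=1$, it runs the circuit of Lemma~\ref{lem:entry} during
block $t$, selecting operation $u$ in each pass. If $s(t)=-1$, it conjugates
that circuit by a bit flip. If $s(t)=0$, it lets the block go by. Up to a
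global phase, the qubit ends in $(|0\rangle+e^{i\Sigma}|1\rangle)/\sqrt2$, with
$\Sigma=\sum_ts(t)(\Theta_{t,u})_{ij}$. Accepting on
$(|0\rangle-e^{i\phi}|1\rangle)/\sqrt2$ gives the response
\[
 \frac{1-\cos(\Sigma-\phi)}2=x
\]
by Eq.~\eqref{eq:bit}. With thresholds $1/2$, the concatenation of all trees is
shattered at gap one. Its depth is
\[
 L=g\,\frac Nb\cdot\frac{b^2m}2(\mu-\beta-17)
 \geq\frac{KN}{36}\,b\,(\mu-\beta-17).
\]

If $b=N$, then $\mu-\beta\geq18$ and
$\mu-\beta-17\geq(\mu-\beta+1)/19\geq\log_2(1+m/N)/19$. If $b=2^{-18}m$, then
$b(\mu-\beta-17)=2^{-18}m$, while $N\log_2(1+m/N)\leq2m$. In both cases
\[
 b\,(\mu-\beta-17)\geq2^{-19}N\log_2(1+m/N).
\]
Equation~\eqref{eq:sizes} gives $N>n/16$ and $m/N>\frac29K/(gn)$. By concavity
of the logarithm,
\[
 L\geq\frac{2^{-19}}{36\cdot256}\cdot\frac29\,n^2K
 \log_2\Bigl(1+\frac K{gn}\Bigr).
\]
The prefactor exceeds $2^{-35}$, and $g\leq\log_2(2r)$.
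\end{proof}

\section{Gaussian records and the quadratic upper bound}
\label{app:upper}

Information is measured in nats in this appendix. For a channel $\Phi$ from
$\C^p$ to $\C^q$ with Kraus operators $A_i$, a \emph{Gaussian Kraus operator}
is $G=\sum_ig_iA_i$, where the $g_i$ are independent circular complex Gaussians
with $\E|g_i|^2=1$. The vector of entries of $G$ is a circular Gaussian whose
covariance is the Choi matrix $J_\Phi$, of trace $p$. Its law therefore depends
only on $\Phi$.

\subsection{A weight with bounded total mass}

Let $dc$ be the uniform probability measure on the unit sphere of $\C^3$. For a
nonzero matrix $Y$ with three columns, define
\begin{equation}
 w(Y,c)=\frac{\|Yc\|^2}{\|Y\|_2^2-\|Yc\|^2},\qquad
 a(Y)=\int w(Y,c)\,dc .
 \label{eq:weight}
\end{equation}
The denominator vanishes only on a null set of $c$.

\begin{lemma}[Two-sided mass bound]
\label{lem:mass}
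Every nonzero $Y$ satisfies $1/2\leq a(Y)\leq1$.
\end{lemma}
\begin{proof}
In an eigenbasis of $Y^*Y$ we have
$w(Y,c)=\varphi(\sum_j\lambda_j|c_j|^2)$, where $\lambda$ is a probability
vector and $\varphi(u)=u/(1-u)$ is convex on $[0,1)$. Each $|c_j|^2$ has
density $2(1-u)$ on $[0,1]$ and mean $1/3$. Jensen's inequality over $c$ gives
$a(Y)\geq\varphi(1/3)=1/2$. Jensen's inequality over $j$ gives
\[
 a(Y)\leq\sum_j\lambda_j\int\varphi(|c_j|^2)\,dc=\int_0^12u\,du=1.\qedhere
\]
\end{proof}

\begin{lemma}[Unbiasedness]
\label{lem:unbiased}
Let the columns $y_1,y_2,y_3$ of $Y$ be independent centered circular
Gaussians whose covariance is a density matrix $\rho$. Then
\begin{equation}
 \E\int w(Y,c)\,\frac{Ycc^*Y^*}{\|Yc\|^2}\,dc=\kappa\rho,\qquad
 \kappa=\E\,a(Y)\in[1/2,1].
\end{equation}
\end{lemma}
\begin{proof}
Fix $c$ and choose a $3\times3$ unitary $U$ with first column $c$. The matrices
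$YU$ and $Y$ have the same law and the same Hilbert--Schmidt norm. By
independence of the columns,
\[
 \E\,\frac{Ycc^*Y^*}{\|Y\|_2^2-\|Yc\|^2}
 =\E\,\frac{y_1y_1^*}{\|y_2\|^2+\|y_3\|^2}
 =\rho\;\E\,\frac1{\|y_2\|^2+\|y_3\|^2}.
\]
Integrate over $c$. The integrand is positive, so the integrals may be
exchanged. Taking traces identifies the scalar factor as $\E\,a(Y)$, which is
finite and lies in $[1/2,1]$ by Lemma~\ref{lem:mass}.
\end{proof}

\subsection{One record for all inputs}

Draw independent uniform variables $U_1,U_2,\ldots$ in $[0,1]$, and let $T$ be
the first index with $U_T\leq1/2$. Thus $\E T=2$. Independently draw Gaussian
Kraus operators $G_{l,1},G_{l,2},G_{l,3}$ of $\Phi$ for each $l\geq1$. The
\emph{record} of $\Phi$ is
\[
 Z_\Phi=(U_l,G_{l,1},G_{l,2},G_{l,3})_{1\leq l\leq T}.
\]
It contains six matrices on average and involves no input state.

\begin{lemma}[Exact trajectory step]
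\label{lem:step}
There is a randomized rule, independent of $\Phi$, that maps a record and a
unit vector $v\in\C^p\otimes\mathcal K$ to a unit vector
$v'\in\C^q\otimes\mathcal K$, for any finite-dimensional reference
$\mathcal K$. For every $\Phi$ and every fixed $v$, its output on $Z_\Phi$
satisfies
\[
 \E[v'v'^*]=(\Phi\otimes\id)(vv^*).
\]
\end{lemma}
\begin{proof}
Put $\rho=(\Phi\otimes\id)(vv^*)$, and let $Y_l$ have the columns
$(G_{l,i}\otimes I)v$ for $i=1,2,3$. These are independent circular Gaussians
with covariance $\rho$, so $Y_l\neq0$ almost surely. Accept trial $l$ if
$U_l\leq a(Y_l)$. At the first accepted trial, draw $c$ with density
$w(Y_l,c)/a(Y_l)$ and return $v'=Y_lc/\|Y_lc\|$. On the null event that some
$Y_l$ vanishes, return a fixed vector.

Lemma~\ref{lem:mass} gives $U_T\leq1/2\leq a(Y_T)$. A trial is therefore
accepted by time $T$, and the rule reads only the record. To compute its mean,
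view it as acting on the infinite sequence of independent trials. Each trial is
accepted with probability $\E\,a(Y_l)=\kappa$. By Lemma~\ref{lem:unbiased}, the
expectation of its output projector on the acceptance event is $\kappa\rho$.
Hence
\[
 \E[v'v'^*]=\sum_{l\geq1}(1-\kappa)^{l-1}\kappa\rho=\rho.\qedhere
\]
\end{proof}

Let $\Delta(X)=\Tr(X)I/q$ be the completely depolarizing channel, and put
$\Phi^\epsilon=(1-\epsilon)\Phi+\epsilon\Delta$. We write $\mathsf D$ for the
relative entropy between the laws of two random variables.

\begin{lemma}[Information in a record]
\label{lem:kl}
For every channel $\Phi$ and $0<\epsilon<1$,
\[
 \mathsf D(Z_{\Phi^\epsilon}\|Z_\Delta)\leq6pq\ln(1/\epsilon).
\]
\end{lemma}
\begin{proof}
The Choi matrix of $\Delta$ is $I_{pq}/q$. The Choi matrix $J$ of
$\Phi^\epsilon$ has $\Tr J=p$ and $qJ\geq\epsilon I$. The relative entropy
between the two circular Gaussian laws of one matrix is
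\[
 \Tr(qJ)-pq-\ln\det(qJ)=-\ln\det(qJ)\leq pq\ln(1/\epsilon).
\]
The uniform variables have the same law in both records. Conditional on them,
each record consists of $3T$ independent matrices. The chain rule multiplies
the last bound by $\E[3T]=6$.
\end{proof}

\subsection{From records to capacity}

We prove a more general statement, in which the tester may hold every wire.

\begin{proposition}[Capacity of a sequence of unknown channels]
\label{prop:network}
Let a target be a list of $J$ channels $\Phi_t$ from $\C^{p_t}$ to $\C^{q_t}$.
Let a tester call them once each, in order, with arbitrary known operations in
between. Every $\gamma$-shattered tree for this class has depth
\begin{equation}
 L\leq\frac{48}{\gamma^2}\Bigl(\sum_{t=1}^Jp_tq_t\Bigr)\ln\frac{4J}\gamma .
\end{equation}
\end{proposition}
\begin{proof}
Put $\epsilon=\gamma/(4J)$, and let $P^\epsilon$ be the target $P$ with every
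$\Phi_t$ replaced by $\Phi_t^\epsilon$. The response of $P^\epsilon$ is a
convex combination of probabilities in which $f_P(E)$ has weight
$(1-\epsilon)^J$. Thus
\begin{equation}
 |f_{P^\epsilon}(E)-f_P(E)|\leq J\epsilon=\gamma/4
 \label{eq:smooth}
\end{equation}
for every tester. Let $Z_P$ consist of independent records of
$\Phi_1^\epsilon,\ldots,\Phi_J^\epsilon$.

Given a dilated tester $E$ and these records, track a unit vector through the
experiment. Apply the tester's isometries directly, and use
Lemma~\ref{lem:step} at each unknown channel. The vector entering step $t$ is
independent of record $t$. By induction and linearity, the mean projector after
each step is the true joint state under $P^\epsilon$. Evaluate the final effect
on the last vector and average over the rule's own randomness. This defines a
function $h_E$ of the records, with values in $[0,1]$ and independent of the
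target, such that
\begin{equation}
 \E\,h_E(Z_P)=f_{P^\epsilon}(E).
 \label{eq:decoder}
\end{equation}

We finish with the serial encoding argument of
Refs.~\cite{nayak,aaronson,wang}. Let $X$ be a uniform leaf of a shattered
tree, and let $Z=Z_{P_X}$. Mutual information is at most the mean relative
entropy to any fixed law. Comparing with the records of the depolarizing
channels and using Lemma~\ref{lem:kl} gives
\[
 I(X:Z)\leq6\Bigl(\sum_tp_tq_t\Bigr)\ln(1/\epsilon).
\]
Now condition on a prefix $X_{<j}=u$. By Eqs.~\eqref{eq:smooth}
and~\eqref{eq:decoder}, the means of $h_{E_u}(Z)$ for $X_j=1$ and $X_j=0$
differ by at least $\gamma/2$. Each of the two conditional laws of $Z$ is
therefore at total variation distance at least $\gamma/4$ from their average.
Pinsker's inequality gives
$I(X_j:Z\mid X_{<j}=u)\geq2(\gamma/4)^2=\gamma^2/8$. The chain rule yields
$L\gamma^2/8\leq I(X:Z)$, as required.
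\end{proof}

\begin{proof}[Proof of Eq.~\eqref{eq:upper}]
Regard the initial state as a channel from $\C$ to $\C^n$. A process is then a
list of $J=K+1$ channels with $\sum_tp_tq_t=n+Kn^2$. A process tester is a
tester in Proposition~\ref{prop:network} that passes the memory wire on
unchanged.
\end{proof}

\section{Small-gap trees from perturbed depolarizing channels}
\label{app:small}

We keep $M$ and $g$ from Eq.~\eqref{eq:sizes}. If $M=1$, then $n\leq3$ and
Eq.~\eqref{eq:small} follows from the second bound in
Eq.~\eqref{eq:memoryless}. Assume $M\geq2$.

\begin{lemma}[One channel]
\label{lem:grid}
Let $W$ be a power of two with $2\leq W\leq M$, and put
$\delta=1/(9W\sqrt M)$. Suppose that
$B=\lfloor\log_2(1+\delta/\gamma)\rfloor\geq1$. Then single uses of channels
from $\C^M$ to $\C^W$ $\gamma$-shatter a tree of depth at least $M^2W^2B/16$.
\end{lemma}
\begin{proof}
For each nonidentity Pauli operator $Q$ on $\C^W$, let $H_Q$ be a real
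symmetric $M\times M$ matrix with zero diagonal. Define
\[
 \Phi(X)=\frac1W\Bigl[\Tr(X)I+\sum_Q\Tr(H_QX)\,Q\Bigr].
\]
This map preserves trace. Its Choi matrix is $(I+H)/W$ with
$H=\sum_QH_Q\otimes Q$, so it is a channel whenever $\|H\|\leq1$. On the input
$(|i\rangle+|j\rangle)/\sqrt2$, a measurement of $Q$ gives $+1$ with
probability $[1+(H_Q)_{ij}]/2$. The number of free entries is
\[
 \nu=(W^2-1)\binom M2\geq\frac3{16}M^2W^2\geq3 .
\]
Let each entry range over $2^B$ equally spaced points from $-\delta$ to
$\delta$. Adjacent responses differ by $\delta/(2^B-1)\geq\gamma$. Bisecting
the entries one after another gives a tree of depth $L=\nu B$ whose leaves
satisfy all gap inequalities. Some leaves may fail to be channels.

At a uniform leaf the entries are independent, centered and bounded by
$\delta$. The Hermitian matrices
$(|i\rangle\langle j|+|j\rangle\langle i|)\otimes Q$ are mutually orthogonal
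and have squared Hilbert--Schmidt norm $2W$. For a unit vector $\psi$, Bessel's
inequality bounds the sum of their squared expectations in $\psi$ by $2W$.
Hoeffding's inequality gives
\[
 \Pr\bigl[|\langle\psi,H\psi\rangle|>1/2\bigr]
 \leq2\exp\Bigl(-\frac1{16W\delta^2}\Bigr)\leq2e^{-5MW}.
\]
The unit sphere of $\C^{MW}$ has a $1/4$-net of at most $81^{MW}$ points, and
$\|H\|$ is at most twice the maximum of $|\langle\psi,H\psi\rangle|$ over the
net. Since $MW\geq4$, we have $2(81e^{-5})^{MW}<1/2$. At least half of the
leaves are therefore channels.

We now use the Sauer lemma for trees~\cite{bps}. If a set of leaves in a tree
of depth $L$ shatters no tree of depth $k+1$ formed from the original nodes,
then it has at most $\sum_{i\leq k}\binom Li$ elements. This follows by
induction on $L$, because the two subtrees of the root cannot both shatter
depth $k$. For $k<(L-1)/2$ the sum is below $2^{L-1}$. The channel leaves thus
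shatter a tree of depth at least $(L-1)/2\geq L/3\geq M^2W^2B/16$.
\end{proof}

\begin{proof}[Proof of Eq.~\eqref{eq:small}]
Embed $\C^W$ in $\C^M$. For each channel $\Phi$ in Lemma~\ref{lem:grid}, let
$\Lambda$ measure a control qubit and apply $\Phi$ when the outcome is one.
Lemma~\ref{lem:pass} places $g\lfloor K/(3g)\rfloor\geq K/6$ independent
channels of this kind in one process, and a tester can use any one of them.
Concatenation gives
\[
 C_\gamma(K;d,r)\geq\frac{KM^2W^2B}{96}.
\]

Put $y=1/(9\gamma\sqrt M)$, so that $\delta/\gamma=y/W$. The bounds
$M\leq n/2$ and $\gamma\leq1/(16\sqrt n)$ give $y\geq2$. Let $W$ be the largest
power of two not exceeding $\min\{M,y\}$. Then $W\geq2$ and $B\geq1$. If $W=M$,
then $B\geq\frac12\log_2(1+y/M)\geq\frac14\log_2(1+y^2/M^2)$. Otherwise
$W>y/2$, so $W^2B>y^2/4$. In both cases
\[
 W^2B\geq\frac{M^2}8\log_2\Bigl(1+\frac{y^2}{M^2}\Bigr).
\]
Finally, $M>n/8$ and $y^2/M^2=1/(81\gamma^2M^3)\geq1/(11n^3\gamma^2)$. By
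concavity of the logarithm,
\[
 C_\gamma(K;d,r)\geq\frac{n^4K}{96\cdot8\cdot4096\cdot11}
 \log_2\Bigl(1+\frac1{n^3\gamma^2}\Bigr),
\]
and the denominator is below $2^{26}$.
\end{proof}

\end{document}
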